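\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\wt}{\operatorname{wt}}

\title[A short proof of the universal energy bound]{A short proof of the universal energy bound for codes in Hamming spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the universal lower bound of Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova for the energy of codes in Hamming spaces. The polynomials orthogonal with respect to Levenshtein's quadrature are explicit positive combinations of Krawtchouk polynomials, and the bound follows on dividing the potential twice by the last of them.
\end{abstract}

\maketitle

\section{Introduction}

Fix integers $n\ge1$ and $q\ge2$, and identify the Hamming space $\mathbb{H}(n,q)$ with $\mathbb{Z}_q^n$. The distance $d(x,y)$ counts the positions where the words $x$ and $y$ disagree, and $\wt(x):=d(x,0)$. We put
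\[
\langle x,y\rangle:=1-\frac{2d(x,y)}{n}
\]
and write $T_n$ for the set of the $n+1$ values of this ``inner product''. The variables $t$ and $z$ are always linked by $z=n(1-t)/2$.

A function on $[-1,1)$ is \emph{absolutely monotone} if it is infinitely differentiable and its derivatives of all orders $0,1,2,\ldots$ are nonnegative. For such a potential $h$ and $2\le M\le q^n$, the least energy of a code with $M$ words is
\[
\mathcal{E}(n,M;h):=\min_{C\subset\mathbb{H}(n,q),\ |C|=M}\ \frac1M\sum_{x,y\in C,\ x\ne y}h(\langle x,y\rangle).
\]

Boyvalenkov, Dragnev, Hardin, Saff, and Stoyanova \cite[Theorem 4.2]{BDHSS} proved that $\mathcal{E}(n,M;h)$ is bounded below by the value on $h$ of a quadrature rule of Levenshtein, and that this bound is optimal among polynomial minorants of $h$ up to a certain degree. They apply the linear programming method \cite{Del,Yud,CZ} to the Hermite interpolant of $h$ at the quadrature nodes. The difficulty is to show that this interpolant is positive definite.

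In \cite{BDHSS} this is done by transferring Sections 3 and 5 of Cohn and Kumar \cite{CK} to discrete measures. Cohn and Woo \cite[Lemma 10]{CW} had shown that the second of these sections can be replaced by Newton's interpolation formula. Either way, one must expand the partial products $(t-\alpha_1)\cdots(t-\alpha_j)$ over the nodes with nonnegative coefficients. This is the content of \cite[Theorem 3.1]{CK}, which is proved by means of a chain of signed measures. To apply it, one also needs Levenshtein's description of the nodes through adjacent polynomials, and the interlacing of their zeros. The later proofs known to us, in polynomial metric spaces \cite{PM} and on spheres \cite[Appendix]{BBDHSS}, keep to this route. The recent work \cite{BCDG} is likewise based on partial products.

In this paper we use no partial products, no adjacent polynomials and no interlacing. We work instead with the polynomials that are orthogonal with respect to the quadrature itself. A one-line computation shows that they are
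\[
P_j=K_0+\cdots+K_{j-1}+\theta_jK_j,\qquad \theta_j>0,
\]
where the $K_i$ are Krawtchouk polynomials, so their positivity properties can be read off. An absolutely monotone function has nonnegative coefficients in any system of orthogonal polynomials on its interval. Together these two facts give the theorem, for both parities of the degree at once.

The ingredients have precedents. Lemma \ref{lem:div} is \cite[Proposition 2.2]{CK}, and building a Hermite interpolant by successive divisions is also taken from \cite{CK}. The coordinate deletion in Lemma \ref{lem:P}(b) is Levenshtein's argument for the strengthened Krein condition \cite[Lemma 3.25]{Lev}. The formula for $P_j$ is an instance of Uvarov's formula \cite{Uva} for a measure modified by a point mass, and the sign property behind Lemma \ref{lem:rem} is classical. What we believe to be new is the use of the whole system $(P_j)$, through Lemma \ref{lem:rem}, in place of \cite[Theorem 3.1]{CK}.

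Section 2 recalls the linear programming bound and the quadrature. The polynomials $P_j$ are introduced in Section 3, and the theorem is stated and proved in Section 4. Its statement presupposes Levenshtein's quadrature, whose existence we reprove in Section 5 for completeness. Section 6 contains an example.

\section{Preliminaries}

\subsection{Krawtchouk polynomials and the linear programming bound}

For $0\le i\le N$ let
\[
K_i^{(N)}(z):=\sum_{j=0}^i(-1)^j(q-1)^{i-j}\binom zj\binom{N-z}{i-j},
\qquad r_i^{(N)}:=(q-1)^i\binom Ni .
\]
We use the following standard facts \cite{Del}. The polynomial $K_i^{(N)}$ has leading term $(-qz)^i/i!$ and $K_i^{(N)}(0)=r_i^{(N)}$. Moreover, with $\xi=e^{2\pi\sqrt{-1}/q}$,
\begin{gather}
q^{-N}\sum_{z=0}^N r_z^{(N)}K_i^{(N)}(z)K_j^{(N)}(z)=r_i^{(N)}\delta_{ij},\label{ortho}\\
K_i^{(N)}(d(x,y))=\sum_{a\in\mathbb{Z}_q^N,\ \wt(a)=i}\xi^{a\cdot(x-y)},\qquad x,y\in\mathbb{Z}_q^N.\label{char}
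\end{gather}

A real polynomial $f(t)$ of any degree agrees on $T_n$ with a unique combination $\sum_{i=0}^nf_iK_i^{(n)}(z)/r_i^{(n)}$, and
\[
f_0=q^{-n}\sum_{z=0}^nr_z^{(n)}f(1-2z/n).
\]
We call $f$ \emph{positive definite} if all $f_i\ge0$. By \eqref{char} and the linear independence of characters, this means that $f(\langle x,y\rangle)$ is a nonnegative combination of the characters $\xi^{a\cdot(x-y)}$, $a\in\mathbb{Z}_q^n$. Set
\[
\Lambda(f):=Mf_0-f(1).
\]

\begin{lemma}[\cite{Del,Yud,CZ}]\label{lem:LP}
If $f$ is positive definite and $f\le h$ on $[-1,1)$, then $\mathcal{E}(n,M;h)\ge\Lambda(f)$.
\end{lemma}

\begin{proof}
For a code $C$ with $M$ words, \eqref{char} gives
\[
\sum_{x,y\in C}f(\langle x,y\rangle)=\sum_{a\in\mathbb{Z}_q^n}\frac{f_{\wt(a)}}{r^{(n)}_{\wt(a)}}\Big|\sum_{x\in C}\xi^{a\cdot x}\Big|^2\ge f_0M^2 .
\]
Subtract the diagonal contribution $Mf(1)$, use $f\le h$, and divide by $M$.
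\end{proof}

\subsection{Rao numbers and Levenshtein's quadrature}\label{sec:quad}

The numbers in Rao's bound \cite{Rao} are
\[
R(n,2j+e):=q^e\sum_{i=0}^jr_i^{(n-e)},\qquad e\in\{0,1\}.
\]
By Pascal's rule they increase from $R(n,0)=1$ to $R(n,2n-1)=q^n$. Hence $M$ determines a unique $\tau$ with
\[
R(n,\tau)<M\le R(n,\tau+1).
\]
We write $\tau=2k-1+\varepsilon$ with $\varepsilon\in\{0,1\}$, so that $0\le k\le n-1$.

Levenshtein \cite{Lev92}, \cite[Theorem 5.39]{Lev} showed that there are unique nodes $-1<\alpha_1<\cdots<\alpha_k<1$, supplemented by $\alpha_0=-1$ when $\varepsilon=1$, and unique positive weights $\rho_i$ such that
\begin{equation}\label{quad}
\Lambda(f)=M\sum_{i=1-\varepsilon}^k\rho_if(\alpha_i)\qquad\text{whenever }\deg f\le\tau .
\end{equation}
In \cite{BDHSS} the nodes and weights are indexed by $0,\ldots,k-1$ for odd $\tau$, and are called $\beta_i$ and $\gamma_i$ for even $\tau$.

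\section{Orthogonal polynomials of the quadrature}

From now on
\[
w(t):=\Big(\frac{1+t}2\Big)^{\varepsilon}=\Big(1-\frac zn\Big)^{\varepsilon},\qquad
K_i:=K_i^{(n-\varepsilon)}(z),\qquad r_i:=r_i^{(n-\varepsilon)} .
\]
As a polynomial in $t$, $K_i$ has degree $i$, a positive leading coefficient, and the value $r_i$ at $t=1$. For $0\le j\le k$ define
\begin{equation}\label{Pdef}
P_j:=K_0+\cdots+K_{j-1}+\theta_jK_j,\qquad
\theta_j:=\frac{q^{-\varepsilon}M-(r_0+\cdots+r_{j-1})}{r_j}.
\end{equation}
The number $\theta_j$ is chosen so that $P_j=q^{-\varepsilon}M$ at $t=1$. It is positive because $q^\varepsilon(r_0+\cdots+r_{k-1})=R(n,\tau-1)<M$ when $k\ge1$. Thus $P_j$ has degree $j$ and a positive leading coefficient, and $P_0$ is a positive constant.

\begin{lemma}\label{lem:P}
Let $0\le i,j\le k$.

{\rm (a)} $\Lambda(wP_jg)=0$ for every polynomial $g$ of degree less than $j$.

{\rm (b)} The polynomial $wP_iP_j$ is positive definite.
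\end{lemma}

\begin{proof}
(a) Since $r_z^{(n)}(1-z/n)^\varepsilon=r_z^{(n-\varepsilon)}$, formula \eqref{ortho} gives $(wK_lK_m)_0=q^{-\varepsilon}r_l\delta_{lm}$. So for $l<j$,
\[
\Lambda(wP_jK_l)=M\cdot q^{-\varepsilon}r_l-q^{-\varepsilon}M\cdot r_l=0 .
\]

(b) A product of characters is a character. By \eqref{char} and \eqref{Pdef}, $P_iP_j$ is therefore a polynomial $G(z)$ for which $G(d(u,v))$ is a nonnegative combination of characters of $u-v\in\mathbb{Z}_q^{n-\varepsilon}$. This settles the case $\varepsilon=0$. If $\varepsilon=1$, let $x^{(m)}$ be the word $x$ with its $m$-th coordinate deleted. Then
\[
\big(n-d(x,y)\big)\,G(d(x,y))=\sum_{m=1}^n\Big(\frac1q\sum_{b\in\mathbb{Z}_q}\xi^{b(x_m-y_m)}\Big)G\big(d(x^{(m)},y^{(m)})\big),
\]
because the large bracket is the indicator of $x_m=y_m$. The right-hand side is a nonnegative combination of characters of $x-y$.
\end{proof}

For functions $f,g$ on $[-1,1)$ put
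\[
[f,g]:=M\sum_{i=1}^k\rho_iw(\alpha_i)f(\alpha_i)g(\alpha_i).
\]
All $k$ weights $\rho_iw(\alpha_i)$ are positive. By \eqref{quad}, $[f,g]=\Lambda(wfg)$ for polynomials with $\deg(fg)\le2k-1$. Lemma \ref{lem:P}(a) thus says that
\begin{equation}\label{Portho}
[P_j,g]=0\qquad\text{for }\deg g<j\le k .
\end{equation}
The usual property of the zeros of orthogonal polynomials follows.

\begin{lemma}\label{lem:zeros}
Each $P_j$ has $j$ simple zeros in $(-1,1)$. The zeros of $P_k$ are $\alpha_1,\ldots,\alpha_k$.
\end{lemma}

\begin{proof}
For $j=k$, take for $g$ in \eqref{Portho} a polynomial of degree $k-1$ vanishing at all but one of $\alpha_1,\ldots,\alpha_k$. For $j<k$, let $g$ be the product of the factors $t-\alpha$ over the points $\alpha\in(-1,1)$ where $P_j$ changes sign. Then $P_jg$ does not change sign on $(-1,1)$ and has fewer than $k$ distinct zeros. Hence $[P_j,g]\ne0$, and \eqref{Portho} forces $\deg g=j$.
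\end{proof}

\section{The universal lower bound for $\mathcal{E}(n,M;h)$}

We first recall that division with remainder preserves absolute monotonicity.

\begin{lemma}[{\cite[Proposition 2.2]{CK}}]\label{lem:div}
Let $P$ be a polynomial with positive leading coefficient and all its zeros in $[-1,1)$. Every absolutely monotone $g$ can be written as $g=L+Pg^*$, where $L$ is a polynomial with $\deg L<\deg P$ and $g^*$ is absolutely monotone.
\end{lemma}

\begin{proof}
For $\alpha\in[-1,1)$ we have
\[
g(t)=g(\alpha)+(t-\alpha)\int_0^1g'\big(\alpha+s(t-\alpha)\big)\,ds,
\]
and differentiation under the integral sign shows that the integral is absolutely monotone in $t$. Repeat this for each linear factor of $P$.
\end{proof}

The next lemma takes the place of \cite[Theorem 3.1]{CK}.

\begin{lemma}\label{lem:rem}
Every absolutely monotone $g$ can be written as $g=A+P_kg^*$, where $g^*$ is absolutely monotone and $A$ is a nonnegative combination of $P_0,\ldots,P_{k-1}$.
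\end{lemma}

\begin{proof}
Lemma \ref{lem:div} gives $g=A+P_kg^*$ with $A=\sum_{j<k}a_jP_j$ for some real $a_j$. Fix $j<k$. Since $P_k$ vanishes at $\alpha_1,\ldots,\alpha_k$, \eqref{Portho} gives $a_j[P_j,P_j]=[g,P_j]$, and $[P_j,P_j]>0$. Now divide $g$ by $P_j$ instead: $g=L+P_j\tilde g$ with $\deg L<j$ and $\tilde g\ge0$. By \eqref{Portho} again,
\[
[g,P_j]=[P_j\tilde g,P_j]\ge0 .\qedhere
\]
\end{proof}

\begin{theorem}[{\cite[Theorem 4.2]{BDHSS}}]\label{thm:main}
Let $h$ be absolutely monotone on $[-1,1)$, and let $M\in(R(n,\tau),R(n,\tau+1)]$, where $\tau=2k-1+\varepsilon$, $\varepsilon\in\{0,1\}$. Then
\begin{equation}\label{ULB}
\mathcal{E}(n,M;h)\ge M\sum_{i=1-\varepsilon}^k\rho_ih(\alpha_i).
\end{equation}
The right-hand side is the maximum of $Mf_0-f(1)$ over all polynomials $f$ with $\deg f\le\tau$ and $f\le h$ on $[-1,1)$, and this maximum is attained by a positive definite polynomial.
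\end{theorem}

\begin{proof}
By Lemma \ref{lem:div}, $h=c+wg$ with $g$ absolutely monotone, where $c=0$ if $\varepsilon=0$ and $c=h(-1)\ge0$ if $\varepsilon=1$. Two applications of Lemma \ref{lem:rem} give $g=A+P_kg_1$ and $g_1=B+P_kg_2$. Therefore
\[
h=f+wP_k^2g_2,\qquad\text{where}\quad f:=c+wA+wBP_k .
\]
Here $g_2\ge0$, and $A$ and $B$ are nonnegative combinations of $P_0,\ldots,P_{k-1}$. So $\deg f\le\tau$, and $f$ is positive definite by Lemma \ref{lem:P}(b). Furthermore $f\le h$ on $[-1,1)$, with equality at the zeros of $wP_k$, which are the nodes of \eqref{quad}. Lemma \ref{lem:LP} and \eqref{quad} now yield
\[
\mathcal{E}(n,M;h)\ge\Lambda(f)=M\sum_{i=1-\varepsilon}^k\rho_ih(\alpha_i).
\]
If $F$ is any polynomial with $\deg F\le\tau$ and $F\le h$ on $[-1,1)$, then \eqref{quad} gives $\Lambda(F)=M\sum_i\rho_iF(\alpha_i)\le\Lambda(f)$.
\end{proof}

\begin{remark}
The polynomial $f$ is the Hermite interpolant used in \cite{BDHSS}, so the proof also shows that this interpolant is feasible for the linear program. Since designs are codes, the bound for $\tau$-designs \cite[Theorem 4.1]{BDHSS} is contained in Theorem \ref{thm:main}.
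\end{remark}

\section{On the existence of the quadrature}

The proof of Theorem \ref{thm:main} is complete. We add a derivation of the facts quoted in Subsection \ref{sec:quad}, by the usual construction of Gauss quadrature. It uses Lemma \ref{lem:P}(a), whose proof did not involve \eqref{quad}.

First, for a real polynomial $g\ne0$ and an integer $e\ge0$,
\begin{equation}\label{pos}
\Lambda\big((1+t)^eg^2\big)>0\qquad\text{if }e+2\deg g\le\tau .
\end{equation}
Indeed, we may absorb even powers of $1+t$ into $g^2$ and assume $e\in\{0,1\}$. Write $g=\sum_{i\le j}c_iK_i^{(n-e)}(z)$ with $j=\deg g$, and let $F=((1+t)/2)^eg^2$. As in Lemma \ref{lem:P}(a), $F_0=q^{-e}\sum_ic_i^2r_i^{(n-e)}$. The Cauchy--Schwarz inequality then gives
\[
F(1)=\Big(\sum_{i\le j}c_ir_i^{(n-e)}\Big)^2\le R(n,2j+e)F_0<MF_0 .
\]

\smallskip
\emph{Nodes.} If $P_k$ had a multiple or nonreal zero, we could write $P_k=((t-a)^2+b^2)g$ with $a,b$ real. Then \eqref{pos} would give $\Lambda(wP_kg)>0$, contrary to Lemma \ref{lem:P}(a). So the zeros are real and simple. If $P_k=(t-\alpha)g$, then $\Lambda(wP_kg)=0$ implies
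\[
(1\pm\alpha)\Lambda(wg^2)=\Lambda\big((1\pm t)wg^2\big).
\]
By \eqref{pos}, both $\Lambda(wg^2)$ and $\Lambda((1+t)wg^2)$ are positive. So is $\Lambda((1-t)wg^2)=M((1-t)wg^2)_0$, because $\deg g=k-1$ and $(1-t)w$ is positive at $n-\varepsilon\ge k$ points of $T_n$ and zero at the others. Hence $-1<\alpha<1$. We take the $k+\varepsilon$ zeros of $wP_k$ as the nodes.

\smallskip
\emph{Weights.} By Lemma \ref{lem:P}(a), $\Lambda$ annihilates all multiples of $wP_k$ of degree at most $\tau$. Thus for $\deg f\le\tau$ the number $\Lambda(f)$ depends only on the values of $f$ at the nodes. This is \eqref{quad}, with uniquely determined real weights. They are positive by \eqref{pos}: take $f=wP_k^2/(t-\alpha_i)^2$ for $i\ge1$, and $f=P_k^2$ for $i=0$, $\varepsilon=1$. Finally, Lemma \ref{lem:zeros} shows that no other nodes are possible.

\section{An example}

Take $q=2$, $n=10$, $M=40$ and $h(t)=1/(5(1-t))$, as in \cite[Section 8]{BDHSS}. Here $\tau=3$, $k=2$, $K_1=10t$ and $K_2=50t^2-5$, so \eqref{Pdef} gives
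\[
P_0=40,\qquad P_1=1+39t,\qquad P_2=\tfrac{10}{9}\,(29t^2+9t-2).
\]
The first division is $h=A+P_2h/40$, with
\[
A=\frac{29t+38}{180}=\frac{1}{7020}\Big(\frac{1453}{40}P_0+29P_1\Big).
\]
Hence $B=A/40$ and $f=A+AP_2/40$. By Lemma \ref{lem:P}(a), $\Lambda(f)=\Lambda(A)$, and so
\[
\mathcal{E}(10,40;h)\ge\frac{1453}{180}=8.0722\ldots,
\]
in agreement with the numerical value in \cite{BDHSS}.

\begin{thebibliography}{99}

\bibitem{BBDHSS} S. Borodachov, P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Bounds on energy and potentials of discrete measures on the sphere, arXiv:2412.07442.

\bibitem{BCDG} P. Boyvalenkov, D. Cherkashin, P. Dragnev, P. Grabner, Levenshtein-type bounds for $(a,b)$-avoiding spherical codes, arXiv:2611.08709.

\bibitem{BDHSS} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Energy bounds for codes and designs in Hamming spaces, \emph{Des. Codes Cryptogr.} 82 (2017), 411--433; arXiv:1510.03406.

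\bibitem{PM} P. Boyvalenkov, P. Dragnev, D. Hardin, E. Saff, M. Stoyanova, Energy bounds for codes in polynomial metric spaces, \emph{Anal. Math. Phys.} 9 (2019), 781--808; arXiv:1804.07462.

\bibitem{CK} H. Cohn, A. Kumar, Universally optimal distribution of points on spheres, \emph{J. Amer. Math. Soc.} 20 (2007), 99--148.

\bibitem{CW} H. Cohn, J. Woo, Three-point bounds for energy minimization, \emph{J. Amer. Math. Soc.} 25 (2012), 929--958.

\bibitem{CZ} H. Cohn, Y. Zhao, Energy-minimizing error-correcting codes, \emph{IEEE Trans. Inform. Theory} 60 (2014), 7442--7450.

\bibitem{Del} P. Delsarte, An algebraic approach to the association schemes of coding theory, \emph{Philips Res. Rep. Suppl.} 10 (1973).

\bibitem{Lev92} V. I. Levenshtein, Designs as maximum codes in polynomial metric spaces, \emph{Acta Appl. Math.} 29 (1992), 1--82.

\bibitem{Lev} V. I. Levenshtein, Universal bounds for codes and designs, in \emph{Handbook of Coding Theory}, Elsevier, Amsterdam, 1998, 499--648.

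\bibitem{Rao} C. R. Rao, Factorial experiments derivable from combinatorial arrangements of arrays, \emph{J. Roy. Statist. Soc. Suppl.} 9 (1947), 128--139.

\bibitem{Uva} V. B. Uvarov, The connection between systems of polynomials orthogonal with respect to different distribution functions, \emph{USSR Comput. Math. Math. Phys.} 9 (1969), no.~6, 25--36.

\bibitem{Yud} V. A. Yudin, The minimum of potential energy of a system of point charges, \emph{Discrete Math. Appl.} 3 (1993), 75--81.

\end{thebibliography}

\end{document}
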